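# The Minimal Polarity of Weak Jacobi Forms: Class Numbers and a Gap Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P(m)$ be the least polarity of a nonzero weak Jacobi form of weight zero and index $m$. A conjecture of Gaberdiel, Gukov, Keller, Moore and Ooguri, as formulated by Keller and Quinones, predicts that $P(m)=m/2+O(\sqrt m)$. We prove that, whatever implied constant is chosen, the conjecture fails for a positive proportion of squarefree indices. The cause is an explicit correction term made of class numbers. We also prove the lower bound
$$P(m)>\Big(\frac13+\frac1{400}\Big)m$$
unless $m=3(a^2+b^2)$ or $m=4(a^2+ab+b^2)$, in which case $P(m)\le m/3$. For almost all $m$ this more than doubles the known lower bound $m/6$.

## 1 Introduction

A weak Jacobi form of weight zero and index $m\ge1$ has a Fourier expansion
$$\varphi(\tau,z)=\sum_{n\ge0,\ l\in\mathbb Z}c(n,l)q^ny^l,\qquad q=e^{2\pi i\tau},\quad y=e^{2\pi iz}.$$
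We denote the space of such forms by $\mathbb J_m$. The *polarity* of $\varphi\neq0$ and the *minimal polarity* in index $m$ are
$$\operatorname{pol}(\varphi)=\max\{l^2-4mn: c(n,l)\ne0\},\qquad P(m)=\min_{0\ne\varphi\in\mathbb J_m}\operatorname{pol}(\varphi).$$

The polarity controls the growth of the coefficients, and $6\operatorname{pol}(\varphi)/m$ plays the role of an effective central charge. It also governs the Humbert surfaces in the divisor of the Borcherds lift of $\varphi$ [GN]. Forms of small polarity arise in the search for symmetric product orbifolds with supergravity duals [BBCHK]. The following prediction originates in [GGKMO], and appears in this form as [KQ, Conjecture 2].

**Conjecture 1.1.** *As $m\to\infty$, we have $P(m)=\frac m2+O(m^{1/2})$.*

To our knowledge, the best general lower bound is $P(m)\ge m/6$, proved by Keller and Quinones [KQ], strengthening a result of Manschot. Upper bounds come from comparing $\dim\mathbb J_m$ with the number of polar terms. Keller and Quinones computed $P(m)$ for $m\le61$ and found that it equals this counting bound except at $m=39,51,54,58$.

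Since $P(6)=1$, the rescaling $z\mapsto az$ gives $P(6a^2)=a^2$, as is visible in their data at $m=54$. So Conjecture 1.1 must at least allow a thin set of exceptions. *Our goal is to decide whether it holds for typical indices, and to identify the indices at which the polarity is exceptionally small.*

Let $h(D)$ be the class number of discriminant $D$, with the convention $h(-3)=1/3$. Put $\kappa(g)=1$ if $g\equiv3\pmod 8$, $\kappa(g)=-1$ if $g\equiv7\pmod 8$, and $\kappa(g)=0$ otherwise. For odd squarefree $m$, define
$$H(m)=2\sum_{\substack{d\mid m\\ d\equiv3\ (8)}}h(-d)+\sum_{g\mid m}\kappa(g)\,h(-8m/g).\tag{1.1}$$

**Theorem 1.2.** *For every $\epsilon>0$ and all odd squarefree $m$,*
$$P(m)\le\frac m2-H(m)+O_\epsilon\big(m^{7/16+\epsilon}\big).\tag{1.2}$$
*For every $C>0$, the squarefree integers $m$ with*
$$P(m)<\frac m2-C\sqrt m$$
*have positive lower density. In particular, Conjecture 1.1 is false, even after removing any set of indices of density zero.*

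For lower bounds we introduce the set
$$\mathcal E=\{3(a^2+b^2)\}\cup\{4(a^2+ab+b^2)\},\qquad (a,b)\in\mathbb Z^2\setminus\{0\}.$$
By the theorem of Landau and Bernays, $\mathcal E$ has $\asymp X/\sqrt{\log X}$ elements up to $X$. Its only prime element is $3$.

**Theorem 1.3.** *Let $m$ be a positive integer.*

1. *We have $P(m)\le m/3$ if and only if $m\in\mathcal E$.*
2. *If $0\neq\varphi\in\mathbb J_m$ and $\operatorname{pol}(\varphi)>m/3$, then $\operatorname{pol}(\varphi)>(\frac13+\frac1{400})m$.*

*Consequently, $P(m)>(\frac13+\frac1{400})m$ for every $m\notin\mathcal E$.*

We do not decide the weaker question of whether $P(m)/m\to1/2$ along a set of density one.

### 1.1 Outline of Topics

Section 2 collects the results we quote on Jacobi forms and forms of weight one half.

Section 3 proves Theorem 1.2. Counting polar terms, and evaluating such counts by Gauss sums, are techniques from [EZ] and [GGKMO]. We carry out the count at the threshold $m/2$, and use Burgess's bound to move the threshold. The averaging of class numbers is in the style of Chowla and Erdős [CE].

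Section 4 proves the first part of Theorem 1.3. The reduction from weight one Jacobi forms to Weil representations is due to Skoruppa [Sk]. Weight one forms with character have been studied by Boylan and Skoruppa (see [GSZ, §12]), and we claim no novelty for the theta series that appear. We give a direct proof of the statement we need.

Section 5 proves the second part of Theorem 1.3 by combining a spectral gap with an exponential cutoff of the kind used in Agmon estimates.

## 2 A Brief Review of Jacobi Forms and Theta Series

Throughout, we write $e(x)=e^{2\pi ix}$ and $\chi_D=(\frac{D}{\cdot})$.

### 2.1 The Theta Decomposition

The structure theorem [EZ, Theorem 9.3] gives
$$\dim\mathbb J_m=\sum_{i=0}^m\dim M_{2i}(SL_2(\mathbb Z))=\frac{m^2}{12}+\frac m2+O(1).\tag{2.1}$$
The coefficient $c(n,l)$ of $\varphi\in\mathbb J_m$ depends only on $l^2-4mn$ and on $\pm l$ modulo $2m$.

It is convenient to multiply $\varphi$ by $\eta^2$, which has weight one. Its character $\upsilon$ is the unique character of $SL_2(\mathbb Z)$ taking the value $e(1/12)$ on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The theta decomposition [EZ, §5] reads
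$$\eta^2\varphi=\sum_{\mu\bmod 2m}\Phi_\mu(\tau)\,\theta_{m,\mu}(\tau,z),\qquad\theta_{m,\mu}=\sum_{l\equiv\mu\ (2m)}q^{l^2/4m}y^l.\tag{2.2}$$

The vector $\Phi=(\Phi_\mu)$ transforms with weight $1/2$ under a unitary representation of $Mp_2(\mathbb Z)$. Its components have the theta multiplier on $\Gamma(24m)$. The least exponent of $q$ occurring in $\Phi$ is
$$\frac1{12}-\frac{\operatorname{pol}(\varphi)}{4m}.\tag{2.3}$$
Thus multiplication by $\eta^2$ identifies the forms of polarity at most $m/3$ with the space $J_{1,m}(\upsilon)$ of holomorphic Jacobi forms of weight one, index $m$ and character $\upsilon$.

### 2.2 Theta Series of Binary Lattices

Let $L$ be a positive definite even lattice of rank two, with quadratic form $Q$ and bilinear form $B(w,w')=Q(w+w')-Q(w)-Q(w')$. Write $L^\#$ for its dual. Given $\alpha\in L$ and a function $f$ on $L^\#/L$, set
$$\Theta_{f,\alpha}(\tau,z)=\sum_{w\in L^\#}f(w)\,q^{Q(w)}y^{B(w,\alpha)}.\tag{2.4}$$

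By Poisson summation, $f\mapsto\Theta_{f,\alpha}$ intertwines the Weil representation of $SL_2(\mathbb Z)$ with the Jacobi action of weight one and index $Q(\alpha)$. In the Weil representation, the two standard generators act by multiplication by $e(Q)$ and by a multiple of the finite Fourier transform.

This representation commutes with the isometries of $L^\#/L$. It is the tensor product of the Weil representations of the primary components of $L^\#/L$, and the $p$-th factor is trivial on $\Gamma(p^k)$ for some $k$.

### 2.3 Forms of Weight One Half

Let $4\mid N$, and use the theta multiplier on $\Gamma(N)$. The following two results are usually stated for $\Gamma_0$-type groups with character. The substitution $\tau\mapsto N\tau$ gives the versions below.

**Theorem 2.1** (Serre–Stark [SS]; see also [Sk]). *Every holomorphic modular form of weight $1/2$ on $\Gamma(N)$ is a finite linear combination of the series $\theta_{s,r}(\tau,0)$.*

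**Theorem 2.2** ([Sa, §3], [Wa]). *The spectrum of the weight $1/2$ Laplacian on $\Gamma(N)$ is contained in $\{3/16\}\cup[15/64,\infty)$. The eigenspace for $3/16$ corresponds to the holomorphic modular forms.*

Theorem 2.2 is Selberg's bound $3/16$ in weight zero, transported by the Shimura correspondence. We will use it as an inequality.

Write $\tau=x+iv$ and $d\mu=v^{-2}dx\,dv$. Let $U$ be a locally Lipschitz function transforming with weight $1/2$. Suppose that $U$ is orthogonal to the holomorphic modular forms and that both integrals below are finite. Then
$$\int 4v^2\,|\partial_{\bar\tau}U|^2\,v^{1/2}d\mu\ \ge\ \frac3{64}\int|U|^2\,v^{1/2}d\mu.\tag{2.5}$$
Indeed, the left side is the quadratic form of the Laplacian minus $3/16$, and $15/64-3/16=3/64$.

## 3 Polar Terms and Class Numbers

In this section $m$ is odd and squarefree. For $0<P<m$, let
$$N(P)=\#\{(n,l):n\ge0,\ 0\le l\le m,\ l^2-4mn>P\}.$$
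Having polarity at most $P$ amounts to $N(P)$ linear conditions on $\mathbb J_m$. Therefore
$$\dim\mathbb J_m>N(P)\quad\Longrightarrow\quad P(m)\le P.\tag{3.1}$$

### 3.1 The Count at the Threshold

Put $x_l=l^2/4m-1/8$. These numbers exceed $-1$, and they are not integers because $m$ is odd. Write $((x))=\{x\}-\frac12$ for $x\notin\mathbb Z$. Then
$$N(m/2)=\sum_{l=0}^m\lceil x_l\rceil=\frac{m^2-1}{12}+\frac{m+1}2-\sum_{l=0}^m((x_l)).$$
Comparison with (2.1) gives
$$\dim\mathbb J_m-N(m/2)=\tfrac12T(m)+O(1),\qquad T(m)=\sum_{l\bmod 2m}((x_l)).\tag{3.2}$$

**Proposition 3.1.** *We have $2T(m)=H(m)$.*

*Proof.* Insert the Fourier series $((x))=-\sum_{k\ge1}\sin(2\pi kx)/\pi k$. Write $g=\gcd(k,4m)$, $k=ga$ and $4m=gc$. Then
$$\sum_{l\bmod2m}e(kl^2/4m)=\frac g2\,G(a,c),\qquad G(a,c)=\sum_{l\bmod c}e(al^2/c),$$
and so
$$T(m)=-\frac1{2\pi}\sum_{cg=4m}\ \sum_{\substack{a\ge1\\(a,c)=1}}\frac1a\operatorname{Im}\big[e(-ga/8)\,G(a,c)\big].\tag{3.3}$$
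The evaluations below show that each inner series converges, which justifies the grouping.

We use the classical values of Gauss sums and the formula $h(-d)=\sqrt d\,L(1,\chi_{-d})/\pi$. With our convention, this formula also holds for $d=3$. The modulus $c$ is $d$, $2d$ or $4d$ for some $d\mid m$.

*The case $c=d$.* Here $g\equiv4\pmod 8$, so $e(-ga/8)=(-1)^a$. If $d\equiv1\pmod 4$, the Gauss sum is real and there is no contribution. If $d\equiv3\pmod4$, then $G(a,d)=i\chi_{-d}(a)\sqrt d$, and the contribution is
$$-\frac{\sqrt d}{2\pi}\sum_{a\ge1}\frac{(-1)^a\chi_{-d}(a)}a=\frac{1-\chi_{-d}(2)}2\,h(-d).$$
This equals $h(-d)$ for $d\equiv3\pmod8$ and vanishes for $d\equiv7\pmod8$.

*The case $c=2d$.* The Gauss sum vanishes.

*The case $c=4d$.* Here $g=m/d$ and $a$ are odd, and
$$G(a,4d)=\sqrt{8d}\,\Big(\frac da\Big)\,e\big(\chi_{-4}(a)/8\big).$$
Checking the four odd classes modulo $8$ gives $e(-ga/8)=(\frac2a)\,e(-g\chi_{-4}(a)/8)$. The imaginary part in (3.3) is therefore
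$$\sqrt{8d}\,\chi_{-8d}(a)\sin\frac{\pi(1-g)}4=-\kappa(g)\sqrt{8d}\,\chi_{-8d}(a),$$
and the contribution is $\frac12\kappa(g)h(-8d)$.

Adding the three cases proves the proposition. ∎

**Example 3.2.** Evaluating the finite sum in (3.2) and the class numbers in (1.1) separately, we find the following values.

| $m$ | $3$ | $7$ | $11$ | $15$ |
|---|---|---|---|---|
| $T(m)$ | $5/6$ | $-1/2$ | $3/2$ | $5/6$ |
| $H(m)$ | $5/3$ | $-1$ | $3$ | $5/3$ |

### 3.2 Moving the Threshold

We now convert the surplus of dimensions at $m/2$ into a reduction of the polarity. Burgess's theorem [Bu] states that a nonprincipal character modulo $d$ has sum $O_\epsilon(U^{1/2}d^{3/16+\epsilon})$ over any interval of length $U\ge1$.

**Proposition 3.3.** *Fix $0<\epsilon<1/100$. For large $m$ and $|u|\le m^{1/2+\epsilon}$,*
$$\dim\mathbb J_m-N(m/2+u)=\frac{H(m)+u}4+O_\epsilon\big(m^{7/16+2\epsilon}\big).$$

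*Proof.* For an integer $0<r<m$, let $\nu(r)$ count the pairs $(n,l)$ with $n\geq 0$, $0\le l\le m$ and $l^2-4mn=r$. Any solution of $l^2\equiv r\pmod{4m}$ automatically gives $n\ge0$, and $l=0,m$ are not solutions. Hence $\nu(r)$ is half the number of solutions modulo $2m$. By the Chinese remainder theorem,
$$\nu(r)=\begin{cases}\displaystyle\frac12\sum_{d\mid m}\Big(\frac rd\Big),&r\equiv0,1\pmod 4,\\[2mm]0,&r\equiv2,3\pmod4.\end{cases}$$

Sum this over the interval between $m/2$ and $m/2+u$. The term $d=1$ contributes $|u|/4+O(1)$.

For $d>1$, the Jacobi symbol is nonprincipal because $d$ is squarefree. Since $4$ is an invertible square modulo $d$, the sum over each of the two progressions modulo $4$ is a character sum over an interval. Burgess's theorem and the divisor bound show that these terms contribute $O_\epsilon(m^{7/16+2\epsilon})$ in total.

Thus $N(m/2)-N(m/2+u)=u/4+O_\epsilon(m^{7/16+2\epsilon})$. Now apply (3.2) and Proposition 3.1. ∎

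The bound $h(-d)\ll\sqrt d\log d$ gives $H(m)\ll_\epsilon m^{1/2+\epsilon/2}$. For large $m$ we may therefore take
$$u=-H(m)+m^{7/16+3\epsilon}.$$
The expression in Proposition 3.3 is then positive, and (3.1) proves (1.2).

### 3.3 The Distribution of the Correction Term

It remains to show that $H(m)/\sqrt m$ is large on a set of positive density. Some terms in (1.1) are negative, and we will control them by excluding small prime factors. We first record a standard mean square estimate.

**Lemma 3.4.** *Let $D$ run over the negative fundamental discriminants with $|D|\le X$. For $X\geq 3$ and $0\le R\le X^{2/3}$,*
$$\sum_D\Big|L(1,\chi_D)-\sum_{n\le R}\frac{\chi_D(n)}n\Big|^2\ll\frac X{\sqrt{R+1}}+X^{2/3}\log^2X.$$
*In particular, $\sum_DL(1,\chi_D)^2\ll X$ and $\sum_DL(1,\chi_D)\ll X$.*

*Proof.* By the Pólya–Vinogradov inequality, the terms $n>X^{2/3}$ contribute $O(X^{-1/6}\log X)$ to each $L(1,\chi_D)$. This is acceptable.

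For the terms $R<n\le X^{2/3}$, extend the sum by positivity to all integers $-X\le D<0$, and expand the square. The pairs with $nn'$ a square contribute at most
$$X\sum_{k>R}\frac{\#\{d:d\mid k^2\}}{k^2}\ll\frac X{\sqrt{R+1}}.$$
For the other pairs, $D\mapsto(\frac D{nn'})$ is a nonprincipal character of modulus dividing $8nn'$. By Pólya–Vinogradov, they contribute
$$\ll\sum_{n,n'\le X^{2/3}}(nn')^{-1/2}\log X\ll X^{2/3}\log X.$$
The last assertions follow by taking $R=0$ and applying Cauchy–Schwarz. ∎

*Completion of the proof of Theorem 1.2.* Let $3\le Y<Z$ be constants, to be chosen. Let $\mathcal A$ be the set of squarefree $m$ such that

- $m\equiv3\pmod8$;
- $m\equiv-1\pmod p$ for every odd prime $p\le Y$;
- $m$ has no prime factor $p\le Z$.

This set has a natural density, and that density is $\gg_Y1/\log Z$. For $m\in\mathcal A$, formula (1.1) gives
$$\frac{H(m)}{\sqrt m}\ \ge\ F(m):=\frac2\pi L(1,\chi_{-m})-\frac{\sqrt8}\pi\sum_{\substack{g\mid m\\ g>1}}\frac{L(1,\chi_{-8m/g})}{\sqrt g}.\tag{3.4}$$

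Let $M(n)$ be the mean of $\chi_{-m}(n)$ over $\mathcal A$. The density of squarefree integers in a progression is a product of local densities, so $M$ is multiplicative. We have $M(2^k)=(-1)^k$, and $M(p^k)=1$ for odd $p\le Y$. For $p>Y$, the value $M(p^k)$ vanishes when $k$ is odd and lies in $[0,1]$ when $k$ is even.

Letting first $X$ and then $R$ tend to infinity in Lemma 3.4, we find that the mean of $L(1,\chi_{-m})$ over $\mathcal A$ is
$$\sum_{n\ge1}\frac{M(n)}n\ \ge\ \frac23\prod_{3\le p\le Y}\Big(1-\frac1p\Big)^{-1}.$$
We may therefore fix $Y$ so that, for every $Z$, the first term of $F$ has mean at least $C+3$.

Every divisor $g>1$ of an element of $\mathcal A$ exceeds $Z$. By Lemma 3.4, the sum of the subtracted term in (3.4) over $m\in\mathcal A$, $m\le X$, is
$$\ll\sum_{g>Z}\frac1{\sqrt g}\cdot\frac Xg\ll\frac X{\sqrt Z}.$$
Its upper mean over $\mathcal A$ is thus $O_Y(Z^{-1/2}\log Z)$. Fix $Z$ so that this is at most $1$. The lower mean of $F$ over $\mathcal A$ is now at least $C+2$.

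Let $\mathcal B(X)=\{m\in\mathcal A:m\le X,\ F(m)>C+1\}$. Since $F(m)\le L(1,\chi_{-m})$, the lower bound on the mean implies that, for all large $X$,
$$X\ll_C\sum_{m\in\mathcal B(X)}L(1,\chi_{-m})\ll|\mathcal B(X)|^{1/2}X^{1/2}.$$
The last step is Cauchy–Schwarz together with Lemma 3.4. Hence $|\mathcal B(X)|\gg_CX$. By (1.2) and (3.4), every sufficiently large member $m$ of these sets satisfies $P(m)<m/2-C\sqrt m$. ∎

## 4 The Exceptional Indices

By Section 2.1, the first part of Theorem 1.3 says that $J_{1,m}(\upsilon)\neq0$ exactly when $m\in\mathcal E$. We begin by constructing the forms.

### 4.1 The Gaussian and Eisenstein Families

**Proposition 4.1.** *If $m\in\mathcal E$, then $J_{1,m}(\upsilon)\ne0$.*

*Proof.* The quintuple product series
$$\vartheta^*(\tau,z)=\sum_{r\in\mathbb Z}\Big(\frac{12}r\Big)q^{r^2/24}y^{r/2}$$
is a holomorphic Jacobi form of weight $1/2$ and index $3/2$, with the multiplier of $\eta$ [GN, GSZ]. The product
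$$\vartheta^*(\tau,(a+b)z)\,\vartheta^*(\tau,(a-b)z)$$
is nonzero and has index $3(a^2+b^2)$. The signs in the elliptic transformation laws of the two factors cancel, since $a+b\equiv a-b\pmod 2$. This gives the first family.

For the second family, let $L=\mathcal O=\mathbb Z[\omega]$, where $\omega=e(1/3)$, with $Q=4\operatorname{Nm}$. Then $L^\#=(4\sqrt{-3})^{-1}\mathcal O$. Multiplication by $4\sqrt{-3}$ identifies
$$L^\#/L\cong\mathcal O/4\ \oplus\ \mathcal O/\sqrt{-3},\qquad Q(w)=\frac{\operatorname{Nm}(w)}{12}=-\frac{\operatorname{Nm}(w)}4+\frac{\operatorname{Nm}(w)}3.$$

Consider the functions which are odd in each summand, and are invariant under multiplication by $\omega$ and complex conjugation in the first summand. These conditions are defined by isometries, so they cut out a subrepresentation of the Weil representation. We claim that it is a line.

The odd functions on $\mathcal O/\sqrt{-3}$ form a line. An odd function on $\mathcal O/4$ vanishes on $2\mathcal O$. The twelve remaining classes form two free orbits under $\mathcal O^\times$, represented by $1$ and $\sqrt{-3}$. Oddness and conjugation invariance force the function to vanish on the second orbit, and leave a line supported on the first. This proves the claim.

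A generator $f$ can be normalized to equal $1$ on $\mathcal O^\times$. It is supported where $\operatorname{Nm}(w)\equiv1\pmod{12}$, so its character is $\upsilon$. For $0\ne\alpha\in\mathcal O$, the series $\Theta_{f,\alpha}$ of (2.4) therefore lies in $J_{1,4\operatorname{Nm}(\alpha)}(\upsilon)$. It is nonzero because $\Theta_{f,\alpha}(\tau,0)=6q^{1/12}+\cdots$. ∎

### 4.2 The Local Obstructions

Suppose conversely that $0\ne\psi\in J_{1,m}(\upsilon)$. By (2.2) and Theorem 2.1, $\psi$ is a finite sum of series $\Theta_{f,\alpha}$ attached to lattices $\mathbb Z^2$ with
$$Q(x_1,x_2)=mx_1^2+sx_2^2,\qquad\alpha=(1,0),$$
for various $s\ge1$. Weil representations have finite image and are therefore completely reducible. Hence the Weil representation of one such lattice $L$ contains the character $\upsilon$.

Identify $L\otimes\mathbb Q$ with $K=\mathbb Q(\sqrt{-ms})$ in such a way that
$$\alpha=1,\qquad Q=m\operatorname{Nm}_{K/\mathbb Q}.$$
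By the tensor product decomposition of Section 2.2, each primary factor contains an eigenvector for the corresponding primary part of $\upsilon$. Regard this eigenvector as a function on $K_p=K\otimes\mathbb Q_p$.

We obtain, for every prime $p$, a nonzero locally constant function $f_p$ supported on $L_p^\#$ such that:

- **(a)** $Q(w)\in\frac1{12}+\mathbb Z_p$ whenever $f_p(w)\ne0$;
- **(b)** the Fourier transform of $f_p$ with respect to $B$ is a nonzero multiple of $f_p$.

The Fourier transform uses the standard additive character $e_p$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$.

**Lemma 4.2.** *The functions $f_p$ have the following properties.*

1. *If $f_p$ is supported on a lattice $M$, then it is invariant under translation by $M^\#$.*
2. *For $p=2,3$, the function $f_p$ is not constant on its support.*
3. *Neither $2$ nor $3$ splits in $K$.*

*Proof.* The first assertion follows from (b). For $p=2,3$, condition (a) gives $f_p(0)=0$, and then (b) gives $\int f_p=0$. This proves the second.

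Suppose that $p\in\{2,3\}$ splits. Choose coordinates on $K_p$ in which $Q=x_1x_2$, and set
$$F(x_1,\xi)=\int f_p(x_1,x_2)\,e_p(x_2\xi)\,dx_2.$$
Conditions (a) and (b) say that $F(x_1,\xi+x_1)$ and $F(-\xi,x_1)$ are nonzero multiples of $F(x_1,\xi)$. The zero set of $F$ is therefore stable under $SL_2(\mathbb Z)$. Being closed, it is stable under $SL_2(\mathbb Z_p)$.

By (a), this zero set contains the line $x_1=0$, which meets every $SL_2(\mathbb Z_p)$-orbit. Thus $F=0$, a contradiction. ∎

**Proposition 4.3.** *If $J_{1,m}(\upsilon)\ne0$, then $m\in\mathcal E$.*

*Proof.* Let $p\ge5$ be a prime which does not split in $K$. Then $M=\{w\in K_p:Q(w)\in\mathbb Z_p\}$ is a lattice, and $M\subset M^\#$. The function $f_p$ is supported on $M$ and invariant under $M^\#$, which forces $M=M^\#$. It follows that $p$ is unramified in $K$ and that $\operatorname{ord}_p(m)$ is even.

Thus $K$ is unramified outside $2$ and $3$. Since $3$ splits in $\mathbb Q(\sqrt{-2})$, Lemma 4.2 leaves three cases.

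*The field $\mathbb Q(\sqrt{-6})$.* Let $\mathcal O_2$ be the ring of integers of $K_2$, with uniformizer $\varpi$. Its different is $(\varpi^3)$. Choose $w_0$ in the support of $f_2$. By (a), the support lies in $M=w_0\mathcal O_2$. Since $\operatorname{ord}_2Q(w_0)=-2$, we have
$$M^\#=4\varpi^{-3}M=\varpi M.$$
So $f_2$ is a function on the two-element set $M/\varpi M$, and it vanishes at zero. This contradicts Lemma 4.2(2).

*The field $\mathbb Q(i)$.* The prime $3$ is inert, and by (a) the form $Q$ takes a value of valuation $-1$ on $K_3$. Hence $\operatorname{ord}_3(m)$ is odd. All other primes $p\equiv3\pmod4$ divide $m$ to even order. Therefore $m/3$ is a sum of two squares.

*The field $\mathbb Q(\sqrt{-3})$.* The prime $2$ is inert, and $Q$ takes a value of valuation $-2$ on $K_2$. So every prime $p\equiv2\pmod3$, including $2$, divides $m$ to even order. If $m$ is even, it follows that $m/4=a^2+ab+b^2$ for some integers $a,b$.

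It remains to exclude odd $m$ in this last case. Let $\Lambda=\mathbb Z_2[\sqrt{-3}]$. If $f_2(w)\ne0$, then $2w$ is integral by (a). Moreover $m\operatorname{Tr}(w)=B(w,\alpha)\in\mathbb Z_2$. Together these give $w\in\frac12\Lambda$.

The dual of $\frac12\Lambda$ is $\Lambda$, so $f_2$ is a function on $\frac12\Lambda/\Lambda$. On these four classes, $Q$ takes the values
$$0,\quad m/4,\quad3m/4,\quad0\pmod{\mathbb Z_2}.$$
Only one class satisfies (a), which again contradicts Lemma 4.2(2). ∎

Propositions 4.1 and 4.3 prove the first part of Theorem 1.3.

## 5 The Gap Above One Third

If the polarity slightly exceeds $m/3$, then the vector $\Phi$ in (2.2) has a pole of very small order at the cusp. We will damp this pole to obtain a square integrable function which is too nearly holomorphic to satisfy (2.5).

**Theorem 5.1.** *If $\varphi\in\mathbb J_m$ has polarity $(\frac13+\delta)m$ with $\delta>0$, then*
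$$\delta\ \ge\ \frac9{361\pi^2}\ >\ \frac1{400}.$$

*Proof.* By (2.3), the least exponent of $q$ in $\Phi$ is $-\delta/4$. Put $a=\pi\delta$, so that $\|\Phi\|\ll e^{av/2}$ as $v\to\infty$. On the standard fundamental domain for $SL_2(\mathbb Z)$, define
$$\rho(\tau)=e^{-a\max(v,1)}.$$
This extends to a positive, invariant, locally Lipschitz function on the upper half plane.

We first remove the holomorphic part. Let $\mathcal M$ be the finite-dimensional space of holomorphic modular forms with the same vector-valued transformation law as $\Phi$. The Hermitian form $\langle\rho\Psi,\Psi'\rangle$ on $\mathcal M$ is positive definite. There is therefore a $\Phi_0\in\mathcal M$ for which
$$U=\rho\,(\Phi-\Phi_0)$$
is orthogonal to $\mathcal M$.

Componentwise orthogonal projection onto the holomorphic forms on $\Gamma(24m)$ commutes with the action of $Mp_2(\mathbb Z)$. It thus sends $U$ into $\mathcal M$, and hence to zero. Both $U$ and its derivatives decay exponentially at the cusp. We may therefore apply (2.5) to each component of $U$ and add. The resulting integrands are $SL_2(\mathbb Z)$-invariant, so we may integrate over the standard fundamental domain.

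Let $b_\mu(r)$ be the coefficient of $q^r$ in the $\mu$-th component of $\Phi-\Phi_0$, and put
$$W(v)=e^{-av}\int_{-1/2}^{1/2}\|(\Phi-\Phi_0)(x+iv)\|^2\,dx=\sum_{\mu,r}|b_\mu(r)|^2e^{-(4\pi r+a)v}.$$
This function is positive, because $\Phi-\Phi_0$ still has a pole. It is nonincreasing, because every exponent satisfies $r\ge-\delta/4$.

On the fundamental domain, $4|\partial_{\bar\tau}\rho|^2$ equals $a^2\rho^2$ for $v>1$ and vanishes for $v<1$. Discarding the region $v<1$ from the right side of (2.5), we obtain
$$\int_1^\infty k(v)W(v)\,dv\ge0,\qquad k(v)=\Big(a^2v^{1/2}-\frac3{64}v^{-3/2}\Big)e^{-av}.$$

On $(0,\infty)$ the function $k$ changes sign once, from negative to positive, at a point $v_0$. Since $W$ is nonincreasing, $k(v)W(v)\le k(v)W(v_0)$ for all $v$. It follows that $\int_1^\infty k(v)\,dv\ge0$.

Set $t=\sqrt{\pi a}=\pi\sqrt\delta$. The two terms of this integral satisfy
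$$a^2\int_1^\infty v^{1/2}e^{-av}dv\le\Gamma(3/2)\sqrt a=\frac t2$$
and
$$\int_1^\infty v^{-3/2}e^{-av}dv\ge2-\int_0^\infty v^{-3/2}(1-e^{-av})\,dv=2-2t.$$
Therefore $t/2\ge\frac3{32}(1-t)$, which is to say $t\ge3/19$. This is the asserted bound on $\delta$. ∎

This completes the proof of Theorem 1.3. We close with two observations on known examples.

**Remark 5.2.** The constant $1/400$ is not optimized, but it cannot be replaced by $1/42$. The rescaled elliptic genus of the $A_6$ minimal model has index $70$ and polarity $25$ [BBCHK, §3.2], and $25/70=1/3+1/42$.

**Remark 5.3.** Three of the four anomalous indices found by Keller and Quinones lie in $\mathcal E$:
$$39=3(2^2+3^2),\qquad51=3(1^2+4^2),\qquad54=3(3^2+3^2).$$
The fourth is $58=4+54$. The ratio of polarity to index is subadditive under products, by Cauchy–Schwarz. Since $P(4)=1$ and $P(54)=9$, this gives $P(58)\le\frac5{12}\cdot58$.
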